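# Delocalizing effect of the Hubbard repulsion at strong disorder: a proof in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground state of the repulsive Hubbard model with random site energies in any dimension $d$. The spreading of an added electron is measured by the inverse participation ratio $I$ of the change in charge density. We prove that at strong disorder, $W\gg t$, the repulsion $U$ lowers the average of $I$ by an amount that survives the thermodynamic limit. At quarter filling and for $U$ below $W/2$, the average of $1-I$ is to leading order at least $2\pi d(t/W)R(U/t)$, against $2\pi dt/W$ for free electrons. The explicit function $R$ increases strictly from $1$ to $1+\sqrt2$. The proof rests on a sum rule and assumes no localization or spectral gap for the interacting system. On any fixed cluster we also obtain the exact first-order participation number, which is nonmonotonic in $U$. The existence of a metal-insulator transition is not decided.

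## I. Introduction

Whether repulsion between electrons can counteract Anderson localization is a long-standing question. It gained urgency with the observation of metallic behavior in dilute two-dimensional electron gases [1], where one-particle scaling theory predicts an insulator [2]. The simplest setting for it is the Hubbard model with hopping $t$, repulsion $U$ and random site energies of width $W$.

Analytical work on this model has mostly replaced the interaction by an effective one-particle problem. Static screening approximations [3] and statistical dynamical mean-field theory [4] give a localization length that first grows with $U$ and then decreases. Localization has been proved for free electrons at strong disorder [5], within Hartree-Fock theory [6], and for interacting chains in quasiperiodic potentials [7]. These theorems do not determine the sign of the effect of $U$.

Numerical methods treat the interaction exactly on finite systems. Finite-temperature Monte Carlo finds an enhanced conductivity [8]. Srinivasan, Benenti and Shepelyansky [9] studied the difference between the ground-state densities with $N+1$ and $N$ electrons. On quarter-filled clusters of up to 48 sites, with $U\le2t$, they found that it spreads over more sites than at $U=0$. Their exact diagonalizations on 12 sites show the largest effect near $U=4t$. Ensembles of two to eight sites have since been used to identify resonances between neighbors whose energies differ by $U$ [10,11], and they show reduced localization in a spectral version of the participation ratio [11]. To our knowledge, the effect has not been established in the thermodynamic limit of the full model.

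Here we establish it at strong disorder. Let $\overline I$ be the mean inverse participation ratio of the density added per electron, in a narrow window of chemical potential around quarter filling. For $U\le(\frac12-\eta)W$, with $\eta>0$ fixed, we prove

$$
\overline I_U\le1-\frac{2\pi dt}{W}\big[R(U/t)-o(1)\big],\qquad
\overline I_0=1-\frac{2\pi dt}{W}\big[1+o(1)\big].
$$

The errors vanish as $W/t\to\infty$, **uniformly in the size of the lattice and in $U$**. The function $R$ satisfies $R(u)\ge1+\frac2\pi\arctan(u/4)$ and tends to $1+\sqrt2$. For $U\ge4t$ it follows that the mean participation number, the average used in Ref. [9], also exceeds its free value at every size.

The obstacle on a large lattice is that there is no gap, and one added electron might rearrange charges and spins arbitrarily far away. We avoid it with a sum rule that bounds the contribution of all sites at once and needs only local input.

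Section II defines the model and derives the sum rule and the local estimates. Section III applies them, first to small clusters and then to lattices of arbitrary size.

## II. Model and method

We take a periodic hypercubic lattice $\Lambda$ of dimension $d\ge1$, with $V$ sites and all sides at least 4. The Hamiltonian is

$$
H=-t\sum_{\langle xy\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\big)+\sum_x\epsilon_xn_x+U\sum_xn_{x\uparrow}n_{x\downarrow}.\tag{1}
$$

Here $U\ge0$, and the $\epsilon_x$ are independent and uniform on $[-W/2,W/2]$. We set $t=1$ and write $\mathbb E$ for the disorder average. Unless stated otherwise, constants $C$ depend only on $d$ and on the parameter $\eta$ below.

The lowest energy $E_N$ with $N$ electrons is concave in the site energies. For almost every realization, all its ground states have density $\rho(x,N)=\partial E_N/\partial\epsilon_x$. Following Ref. [9], put

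$$
\delta\rho_N(x)=\rho(x,N+1)-\rho(x,N),\qquad I_N=\sum_x\delta\rho_N(x)^2,\qquad\xi_N=1/I_N.\tag{2}
$$

We call $\xi$ the participation number; it is the quantity named IPR in Ref. [9]. Since $\delta\rho_N$ sums to one, $\xi_N\le V$.

On a large lattice $E_N$ need not be convex in $N$, so electrons may enter several at a time as the chemical potential rises. As in ensemble density-functional theory [12], we let $\tilde E_N$ be the convex envelope of $E_N$ and set $\mu_N=\tilde E_{N+1}-\tilde E_N$. When $k$ electrons enter together, $\partial\mu_N/\partial\epsilon_x$ is the change of density divided by $k$. It equals $\delta\rho_N(x)$ for $k=1$, and always at $U=0$. For an interval $J$ of chemical potentials and $F=I$ or $\xi$, define

$$
\overline F=\frac{\mathbb E\sum_N\mathbf 1(\mu_N\in J)\,F_N}{\mathbb E\sum_N\mathbf 1(\mu_N\in J)}.\tag{3}
$$

In this average, $F_N$ is computed from Eq. (2) with $\partial\mu_N/\partial\epsilon_x$ in place of $\delta\rho_N(x)$.

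Fix $\eta\in(0,\frac12)$. We call a closed interval $J$ *admissible* if $|J|\ge W^{2/3}$ and each of $J$ and $J-U$ either

- lies in $[-W/2+\eta W,\,W/2-\eta W]$, or
- is at distance at least $\eta W$ from $[-W/2,W/2]$.

We require the number $\ell$ of intervals of the first kind to be 1 or 2. An isolated site takes its electrons at $\mu=\epsilon_x$ and $\mu=\epsilon_x+U$, so $\ell$ counts the Hubbard bands present at the Fermi level.

Let $K=H-\mu\sum_xn_x$, with lowest eigenvalue $\Omega$. Define the local density and susceptibility by

$$
\rho_x=\partial\Omega/\partial\epsilon_x,\qquad\chi_x=-\partial^2\Omega/\partial\epsilon_x^2\ge0.
$$

These are ordinary derivatives, so $\chi_x$ contains no delta functions from level crossings. Let $\rho_x^\pm$ be the limits of $\rho_x$ as $\epsilon_x\to\pm W/2$.

The sum rule combines the change of variables used in spectral averaging [13] with concavity of the energy, a familiar tool for random fields [14].

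**Lemma 1 (sum rule).** *For all $U$, $W$, $J$ and $x$,*

$$
\mathbb E\sum_N\mathbf 1(\mu_N\in J)\Big(\frac{\partial\mu_N}{\partial\epsilon_x}\Big)^2\le\int_Jd\mu\;\mathbb E\Big[\frac{\rho_x^--\rho_x^+}{W}-\chi_x\Big].\tag{4}
$$

*Proof.* Fix all site energies except $\epsilon_x$, and denote its derivative by a prime. The eigenvalues of a Hermitian matrix depending linearly on one real parameter can be labelled analytically [15]. Hence each $\mu_N$ is continuous and piecewise analytic, with finitely many pieces. Since $\Omega=\sum_N\min(\mu_N-\mu,0)$,

$$
\rho_x=\sum_N\mathbf 1(\mu_N<\mu)\,\mu_N'.
$$

For all but finitely many $\mu$, the solutions of $\mu_N(\epsilon_x)=\mu$ are finite in number, and at each of them all the $\mu_M$ are analytic and $\mu_N'\ne0$. There the $N$th term drops by $|\mu_N'|$, whatever the sign of $\mu_N'$. By concavity of $\Omega$, all other jumps of $\rho_x$ are downward too. Therefore

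$$
\sum_N\ \sum_{\epsilon_x:\,\mu_N=\mu}|\mu_N'|\le\rho_x^--\rho_x^+-\int_{-W/2}^{W/2}\chi_x\,d\epsilon_x.
$$

Integrate over $\mu\in J$. By a change of variables, the left side becomes $\sum_N\int\mathbf 1(\mu_N\in J)\,\mu_N'^2\,d\epsilon_x$. Divide by $W$ and average over the other site energies. ∎

A lower bound on $\chi_x$ thus gives an upper bound on $\overline I$. To obtain one, we first show that sites far from resonance have nearly frozen charge.

Let $\langle\cdot\rangle$ denote the expectation in any ground state $\Psi$ of $K$. Let $n_z^*$ be the optimal occupation of site $z$ without hopping. Any other occupation costs at least

$$
g_z=\min\big(|\epsilon_z-\mu|,\ |\epsilon_z+U-\mu|\big).
$$

Let $P_z$ project on $n_z=n_z^*$, and put $q_z=1-\langle P_z\rangle$. If $P_zOP_z=0$, then $O=(1-P_z)O+P_zO(1-P_z)$, so

$$
|\langle O\rangle|\le2\|O\|\sqrt{q_z}.\tag{5}
$$

For a set of sites $S$, write $K=K_S+T_S+K_{S^c}$, where $T_S$ is the hopping across the boundary of $S$. Let $\Omega_S$ be the lowest eigenvalue of $K_S$.

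**Lemma 2 (frozen sites).** *We have*

$$
\langle K_S\rangle-\Omega_S\le|\langle T_S\rangle|,\qquad\sqrt{q_z}\le8d/g_z,\qquad\mathbb E\,q_z\le CW^{-3/2}.\tag{6}
$$

*Proof.* Order the fermion modes with those of $S$ first. As a trial density matrix, take a ground state of $K_S$ with definite particle number, tensored with the reduced state of $\Psi$ on $S^c$. Its energy is $\Omega_S+\langle K_{S^c}\rangle$. This is at least $\Omega$, which proves the first bound.

Now take $S=\{z\}$. The hopping on one bond has norm 2, and Eq. (5) applies at either end of the bond. This gives

$$
g_zq_z\le8d\sqrt{q_z},\qquad g_zq_z\le4\sum_{y\sim z}\sqrt{q_y},
$$

where $y\sim z$ denotes nearest neighbors. The first inequality is the second bound in (6). Inserting that bound in the other inequality gives

$$
q_z\le q_z^{3/4}\le C\sum_{y\sim z}(g_yg_z)^{-3/4}.
$$

The $g$'s are independent and $\mathbb E\,g_z^{-3/4}\le CW^{-3/4}$, which proves the third bound. ∎

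The denominator of Eq. (3) is the change in the mean particle number across $J$. By Lemma 2, for admissible $J$ it equals

$$
V\Big[\frac{\ell|J|}{W}+O(W^{-3/2})\Big]=\frac{V\ell|J|}{W}\big[1+O(W^{-7/6})\big].\tag{7}
$$

Similarly, for $\ell=2$ the mean density is $1+(2\mu-U)/W+O(W^{-3/2})$. Short windows around quarter filling, which is density $\frac12$, therefore have $\ell=2$ when $U/W$ stays below $\frac12$. They have $\ell=1$ when it stays above.

Next let $S=\{x,y\}$ be a pair of neighbors. Suppose the ground level of $K_S$ is a single spin multiplet with definite particle number. Let $\Pi$ project on it, let $\gamma>0$ be the gap of $K_S$ above it, and put $\chi^{(2)}=-\partial^2\Omega_S/\partial\epsilon_x^2$. Let $g$ be the smallest $g_z$ among the sites outside $S$ adjacent to $S$.

**Lemma 3 (embedded pair).** *Wherever $\chi_x$ exists,*

$$
\chi_x\ge\chi^{(2)}-Cg^{-1/2}\gamma^{-3/2}.\tag{8}
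$$

*Proof.* For any vector $\phi$, use $\Psi-\zeta\phi$ as a trial state for $K+\zeta n_x$. Comparing terms of order $\zeta^2$ gives the Hylleraas bound

$$
\tfrac12\chi_x\ge2\,\mathrm{Re}\langle\phi|n_x-\rho_x|\Psi\rangle-\langle\phi|K-\Omega|\phi\rangle.\tag{9}
$$

Choose $\phi=A\Psi$, where $A=Gn_x\Pi$ and $G=(1-\Pi)(K_S-\Omega_S)^{-1}$. Then $\|A\|\le2/\gamma$ and $A^\dagger\Pi=0$. Spin symmetry and second-order perturbation theory give

$$
A^\dagger[K_S,A]=A^\dagger n_x\Pi=\tfrac12\chi^{(2)}\Pi,\qquad\chi^{(2)}\le8/\gamma.
$$

Put $p=1-\langle\Pi\rangle$. Equations (5) and (6) give $\gamma p\le|\langle T_S\rangle|\le C/g$. Splitting $\Psi$ with $\Pi$ and $1-\Pi$, we find

$$
\mathrm{Re}\langle\phi|n_x-\rho_x|\Psi\rangle\ge\tfrac12\chi^{(2)}(1-p)-4\sqrt p/\gamma.
$$

The last term of Eq. (9) equals $\langle A^\dagger[K,A]\rangle$, and $A$ commutes with $K_{S^c}$. Each bond in $A^\dagger[T_S,A]$ changes the charge of an outside neighbor, so Eq. (5) applies to it. Hence

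$$
\langle\phi|K-\Omega|\phi\rangle\le\tfrac12\chi^{(2)}+C/(g\gamma^2).
$$

These estimates prove (8) when $g\gamma\ge1$. When $g\gamma<1$, the right side of (8) is nonpositive for $C\ge8$. ∎

Only the gap of the isolated pair enters this bound. Nothing is assumed about the excitations of the full lattice.

## III. Results and Discussion

We begin with the isolated pair, which fixes the dependence on $U$. Write its site energies, measured from $\mu$, as $v\pm\Delta/2$, and let $r=\sqrt{\Delta^2+4}$. The lowest energies with $n=0,\dots,4$ electrons are $e_n+nv$, where

$$
e_0=0,\quad e_1=-r/2,\quad e_2=-s,\quad e_3=U-r/2,\quad e_4=2U.
$$

Here $-s<0$ is the lowest singlet energy. It is the lowest eigenvalue of the tridiagonal matrix with diagonal $(U-\Delta,0,U+\Delta)$ and off-diagonal entries $-\sqrt2$. For $\Delta\ge0$ put

$$
a=\Delta/r,\qquad b=2\,\partial_\Delta s,\qquad f=b-a.
$$

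The charge imbalance between the two sites is $a$ for $n=1,3$ and $b$ for $n=2$. So the first and fourth electrons are added with $I=(1+a^2)/2$, and the second and third with $I=(1+f^2)/2$. Define

$$
R(U)=\frac1{2\pi}\int_0^\infty(2-a^2-f^2)\,d\Delta.\tag{10}
$$

**Lemma 4 (two sites).**

*(a) At $U=0$, $f=a$. For $U,\Delta>0$, $|f|<a$.*

*(b) $R$ is continuous and strictly increasing, with*

$$
R(0)=1,\qquad R(U)\ge1+\frac2\pi\arctan\frac U4,\qquad\lim_{U\to\infty}R(U)=1+\sqrt2.\tag{11}
$$

*(c) $\iint\chi^{(2)}\,dv\,d\Delta=2\pi R(U)$, where the integral is over the whole plane.*

*Proof.* (a) Put

$$
X=\frac2{s+U-\Delta},\qquad Y=\frac2{s+U+\Delta},\qquad Z=2+X^2+Y^2.
$$

The singlet eigenvector is proportional to $(X,\sqrt2,Y)$, and the eigenvalue equation is $s=X+Y$. Thus the double occupancy $D=-\partial_Us$ and the imbalance are

$$
D=(X^2+Y^2)/Z,\qquad b=2(X^2-Y^2)/Z.
$$

At $U=0$ we have $s=r$ and $b=2a$. Since $0\le D\le1$, it follows that $r-U\le s\le r$.

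The definitions give $s=(s+U)XY$ and $s(s+U)\ge4$. Hence $X^2+Y^2=s^2-2s/(s+U)$, and this is strictly increasing in $s$. For $\Delta>0$ we have $b>0$, so $s$ increases with $\Delta$ and $\partial_\Delta D>0$. Consequently $\partial_Ub=-2\partial_\Delta D<0$. For $U>0$ this gives $0<b<2a$, proving (a).

(b) Since $\int_0^\infty(1-a^2)\,d\Delta=\pi$, we have $R(0)=1$. From $X\ge Y$ and $Y\le2/(r+\Delta)$,

$$
\frac{4Y^2}Z\le\frac{2Y^2}{1+Y^2}\le1-a,\qquad\text{so}\qquad f=2D-\frac{4Y^2}Z-a\ge2D-1.
$$

As $\Delta$ runs over $[0,\infty)$, $D$ increases from $D_0=\frac12\big(1-U/\sqrt{U^2+16}\big)$ to 1. Also $\partial_U(1-f^2)=4f\,\partial_\Delta D$, whose absolute value has integral at most 4. So $R$ is Lipschitz, and

$$
2\pi R'(U)=4\int_0^\infty f\,\partial_\Delta D\,d\Delta\ge4\int_{D_0}^1(2D-1)\,dD=\frac{16}{U^2+16}.
$$

Integration gives monotonicity and the lower bound in (11).

For the limit, split $\int(1-f^2)\,d\Delta$ at $\Delta=U/2$. Below this point $b\le X^2\le16/U^2$, so the contribution tends to $\pi$. Above it, $Y\le2/\Delta$ and

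$$
1-f^2=\frac{8X^2}{(2+X^2)^2}+O(\Delta^{-2}),\qquad\Delta=U+X+Y-\frac2X.
$$

There $Y$ is monotone and $O(1/U)$, so the contribution tends to $\int_0^\infty8\,dX/(2+X^2)=2\sqrt2\,\pi$. This proves (b).

(c) Put $\nu_n=e_{n+1}-e_n$. The bounds $s>0$ and $r-U\le s\le r$ give $\nu_0\le\nu_1\le\nu_2\le\nu_3$. For $n=1,2,3$, the ground level therefore has $n$ electrons on a $v$-interval of length $\nu_n-\nu_{n-1}$. There $\chi^{(2)}=-e_n''$, with primes now denoting $\partial_\Delta$. Off the four curves $v=-\nu_n$, the ground level is a single multiplet. Summation by parts gives

$$
\int\chi^{(2)}dv=\sum_{n=0}^3\nu_n\nu_n''.
$$

Direct substitution gives

$$
\sum_n\nu_n'^2=\frac{a^2+f^2}2,\qquad\sum_n\nu_n\nu_n'=\frac{(r+U)a+(2s+U-r)f}2.
$$

As $\Delta\to\infty$, $X\ge s/2$ implies $s+U-\Delta=O(1/\Delta)$ and $2-b=4(1+Y^2)/Z=O(\Delta^{-2})$. So the last sum is $\Delta+O(1/\Delta)$. The $\nu_n$ are even in $\Delta$, and integration by parts over $[-L,L]$ yields $\int_0^L(2-a^2-f^2)\,d\Delta+o(1)$. Let $L\to\infty$. ∎

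We now treat the setting of Ref. [9], a fixed cluster with a fixed number of electrons. Here we use Eq. (2) itself, without the convex envelope. Define

$$
Q(U)=\frac1{\sqrt2\,\pi}\int_0^\infty\Big(\frac{1-a^2}{1+a^2}+\frac{1-f^2}{1+f^2}\Big)d\Delta.
$$

By Lemma 4(a), $Q(0)=1$ and $Q(U)>1$ for every $U>0$.

**Theorem 1 (fixed clusters).** *Fix $\Lambda$, $U\ge0$ and $2\le N\le2V-3$. As $W\to\infty$,*

$$
\begin{aligned}
\mathbb E\,I_N&=1-\frac V{V-1}\,\frac{2\pi d}W\,R(U)+o(1/W),\\
\mathbb E\,\xi_N&=1+\frac V{V-1}\,\frac{2\sqrt2\,\pi d}W\,Q(U)+o(1/W).
\end{aligned}\tag{12}
$$

*If instead $U\ge2W$ and $N\le V-2$, the same formulas hold with $R$ and $Q$ replaced by 1.*

*Proof.* In this proof, constants may depend on $\Lambda$ and on a fixed $U$. Order the site energies increasingly and let $k=\lfloor N/2\rfloor+1$. Let $\Delta_\pm$ be the spacings above and below the $k$th energy, and put $\Delta_0=\min\Delta_\pm$.

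Suppose $\Delta_0\ge2U+1$. Without hopping, the sectors $N$ and $N+1$ each have a unique optimal charge configuration, with gap at least $\Delta_0/2$. The two configurations differ by one electron on the $k$th site. As in Eq. (5), the weight $q$ of a ground state outside its optimal configuration obeys $q\Delta_0/2\le C\sqrt q$. Since $I_N$ and $\xi_N$ are bounded, for all $\Delta_0$ we obtain

$$
|I_N-1|+|\xi_N-1|\le C/(1+\Delta_0^2).\tag{13}
$$

Split the average according to which spacing is smaller. Each spacing has probability density $(V/W)(1-\Delta/W)^{V-1}$. Given its value $\Delta$, all other spacings diverge in probability as $W\to\infty$. The other sites then freeze, and the ground states converge to those of the two sites concerned.

These two sites are neighbors with probability $2d/(V-1)$, independently of the ordered energies. If they are not neighbors, $I_N\to1$ for almost every $\Delta$. If they are, the spacings $\Delta_+$ and $\Delta_-$ give the additions $0\to1$ and $2\to3$ for even $N$. They give $1\to2$ and $3\to4$ for odd $N$. In both cases one addition has $I=(1+a^2)/2$ and the other has $I=(1+f^2)/2$. Dominated convergence, justified by (13), proves (12).

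For $U\ge2W$, take $k=N+1$. Double occupancy costs at least $W$, so the charge gap is at least $\Delta_0$ and (13) holds uniformly in $U$. The limiting pair has no double occupancy, and both of its additions have $I=(1+a^2)/2$. ∎

On every such cluster, any fixed repulsion thus raises the mean participation number at strong disorder. The first-order gain disappears again for $U\ge2W$. This is the kind of nonmonotonic behavior found numerically in Ref. [9].

The error terms in Theorem 1 depend on the lattice. Our main result removes this dependence.

**Theorem 2 (arbitrary size).** *Fix $d$ and $\eta$. As $W\to\infty$, uniformly in $\Lambda$, in $U\ge0$ and in the admissible window $J$,*

$$
\overline I\le
\begin{cases}
1-\dfrac{2\pi d}W\big[R(U)-o(1)\big],&\ell=2,\\[2mm]
1-\dfrac{2\pi d}W\big[1-o(1)\big],&\ell=1.
\end{cases}\tag{14}
$$

*At $U=0$, with the same uniformity,*

$$
\overline I=1-\frac{2\pi d}W+O(W^{-5/4}),\qquad\overline\xi=1+\frac{2\sqrt2\,\pi d}W+O(W^{-5/4}).\tag{15}
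$$

*Proof of (14).* By Lemma 4, $R$ is continuous on $[0,\infty]$. It therefore suffices to consider an arbitrary sequence of lattices and parameters with $W\to\infty$, $\ell$ constant and $U\to u\in[0,\infty]$. If $\ell=1$, then $U\ge2\eta W$, so $u=\infty$.

Fix $\mu\in J$. At $\epsilon_x=\pm W/2$ we have $g_x\ge\eta W$, and the two values of $n_x^*$ differ by $\ell$. Lemma 2 gives

$$
\rho_x^--\rho_x^+\le\ell+O(W^{-2}).\tag{16}
$$

Put $\lambda=\sqrt W$. For each neighbor $y$ of $x$, consider the event that $g_x,g_y<\lambda$, while $g_z\ge\lambda$ at all outside neighbors of $\{x,y\}$. These $2d$ events are disjoint. The condition on the outside neighbors is independent of $\epsilon_x$ and $\epsilon_y$, and has probability $1-O(\lambda/W)$. Lemma 3 and $\chi_x\ge0$ give

$$
\mathbb E\,\chi_x\ge\frac{2d}{W^2}\big[1-O(\lambda/W)\big]\,\Gamma,\qquad
\Gamma=\iint\big(\chi^{(2)}-C\lambda^{-1/2}\gamma^{-3/2}\big)_+\,d\epsilon_x\,d\epsilon_y.\tag{17}
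$$

Each variable runs over the points within $\lambda$ of those of $\mu$ and $\mu-U$ that lie in $[-W/2,W/2]$. For large $W$, this region lies in the support of the disorder, and $\Gamma$ is independent of $\mu\in J$.

Suppose first that $u<\infty$. Measure energies from $\mu$. The integration region exhausts the plane, and almost everywhere the limiting pair has a single ground multiplet and a positive gap. At such points $\chi^{(2)}$ and $\gamma$ converge. Fatou's lemma and Lemma 4(c) give $\liminf\Gamma\ge2\pi R(u)$.

Suppose next that $u=\infty$. Keep only the $\ell^2$ disjoint squares of half-width $\min(\lambda,U/2)$ centered at the resonant values. In each square, let $\alpha$ and $\beta$ be the deviations of $\epsilon_x$ and $\epsilon_y$ from the center. At fixed $\alpha,\beta$, each site retains in the limit only the occupations $\{0,1\}$ or $\{1,2\}$.

The limiting pair has three charge sectors. Up to a common constant, the outer two have energies $0$ and $\alpha+\beta$. The lowest level of the middle sector is the lower eigenvalue of

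$$
\begin{pmatrix}\alpha&\tau\\\tau&\beta\end{pmatrix}.
$$

If the two sites retain the same occupations, this level is a doublet and $\tau=1$. Otherwise it is a singlet and $\tau=\sqrt2$, while the triplet, at $\alpha$ or $\beta$, lies strictly higher.

With $\Delta=\alpha-\beta$, this level is the ground level on an interval of $(\alpha+\beta)/2$ of length $\sqrt{\Delta^2+4\tau^2}$. Inside that interval the limiting gap is positive and $\chi^{(2)}\to2\tau^2(\Delta^2+4\tau^2)^{-3/2}$. By Fatou's lemma, the square contributes to $\liminf\Gamma$ at least

$$
\int_{-\infty}^\infty\frac{2\tau^2\,d\Delta}{\Delta^2+4\tau^2}=\pi\tau.
$$

The sum over squares is $2\pi(1+\sqrt2)$ for $\ell=2$ and $\pi$ for $\ell=1$.

Finally, sum Eq. (4) over $x$, insert (16) and (17), and divide by (7). This gives

$$
\liminf W(1-\overline I)\ge\frac{2d}\ell\liminf\Gamma,
$$

which is (14). ∎

*Proof of (15).* Few-site descriptions of the free problem at strong disorder are well known [16]. We need a uniform error bound, and obtain it by the fractional moment method [5].

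At $U=0$ the $\mu_N$ are the eigenvalues of the one-particle Hamiltonian $h$, each counted twice. These eigenvalues are almost surely simple, and their gradients are the squared normalized eigenfunctions. Insert $1=\sum_x\partial\mu_N/\partial\epsilon_x$ in Eq. (3), and change variables from $\epsilon_x$ to the eigenvalue. By translation invariance,

$$
\overline F=\frac{\int_J\mathbb E[\mathbf 1_{\mathcal A}F(\psi)]\,d\mu}{\int_J\mathbb P(\mathcal A)\,d\mu}.\tag{18}
$$

Here $\psi$ solves $(h-\mu)\psi=0$ away from a fixed site $x$, with $\psi(x)=1$. The event $\mathcal A$ is that the required site energy, $\mu+\sum_{y\sim x}\psi(y)$, lies in $[-W/2,W/2]$. With $w_z=\psi(z)^2$, we have $\xi(\psi)=(\sum w_z)^2/\sum w_z^2$ and $I(\psi)=1/\xi(\psi)$.

Let $G_B$ be the resolvent at $\mu$ of $h$ restricted to a set $B$. Then $\psi(z)=\sum_{y\sim x}G_{\Lambda\setminus x}(y,z)$, and for $z\ne y$,

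$$
G_B(y,z)=G_B(y,y)\sum_{y'\sim y,\ y'\in B}G_{B\setminus y}(y',z).
$$

The sum is independent of $\epsilon_y$. Also $G_B(y,y)=1/(\epsilon_y-\Sigma)$, with $\Sigma$ independent of $\epsilon_y$. The average of $|G_B(y,y)|^{3/4}$ over $\epsilon_y$ is thus at most $\theta=8W^{-3/4}$. Iteration gives

$$
\mathbb E|\psi(z)|^{3/4}\le\sum_{\text{paths }x\to z}\theta^{\text{length}}.
$$

Call $z$ *far* if its distance from $x$ is at least 2, and put $\Phi=\sum_{\rm far}\min(1,w_z)$. There are at most $(2d)^n$ paths of length $n$. For large $W$, summation and Minkowski's inequality give

$$
\mathbb E\sum_{\rm far}|\psi(z)|^{3/4}\le CW^{-3/2},\qquad\mathbb E(\Phi+\Phi^2)\le CW^{-3/2}.\tag{19}
$$

Let $\xi_1=1/I_1\le2d+1$ be computed from $x$ and its neighbors alone. Since $(\sum w^2)^{1/2}\ge\max(1,w_z)$ for each $z$,

$$
(1-\Phi)\sqrt{\xi_1}\le\sqrt\xi\le\sqrt{\xi_1}+\Phi.
$$

Hence $|I-I_1|\le|\xi-\xi_1|\le C(\Phi+\Phi^2)$, which is negligible by (19).

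Also by (19), $\sum_{\rm far}|\psi(z)|\le W^{-1/3}$ except on an event of probability $O(W^{-5/4})$. The lattice has no triangles, so outside this event the equation at a neighbor $y$ gives

$$
w_y=\big[1+O(W^{-1/3})\big](\epsilon_y-\mu)^{-2}.\tag{20}
$$

Outside the same event, failure of $\mathcal A$ requires $|\epsilon_y-\mu|\le C/W$ for some neighbor $y$. Therefore $1-\mathbb P(\mathcal A)=O(W^{-5/4})$, and $\mathcal A$ can be dropped from (18).

With sums over the neighbors of $x$,

$$
\xi_1-1=\frac{2\sum w_y+\sum_{y\ne y'}w_yw_{y'}}{1+\sum w_y^2},\qquad
1-I_1=\frac{2\sum w_y+\sum_{y\ne y'}w_yw_{y'}}{(1+\sum w_y)^2}.
$$

By (20), replacing $w_y$ by the independent variables $(\epsilon_y-\mu)^{-2}$ changes these expressions by a factor $1+O(W^{-1/3})$. They differ from $\sum_y2w_y/(1+w_y^2)$ and $\sum_y2w_y/(1+w_y)^2$, respectively, by at most

$$
C\sum_{y\ne y'}\min(1,w_y)\min(1,w_{y'}).
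$$

After the replacement, this has mean $O(W^{-2})$. Equation (15) now follows from

$$
\int_{-\infty}^\infty\frac{2e^2\,de}{1+e^4}=\sqrt2\,\pi,\qquad\int_{-\infty}^\infty\frac{2e^2\,de}{(1+e^2)^2}=\pi.\qquad∎
$$

The free values (15) do not depend on the window at this order, so the two systems can be compared at equal filling.

**Corollary (delocalization in the thermodynamic limit).** *Fix $d$, $\eta$ and $u_0>0$. There is a $W_0$, independent of the lattice, with the following property. For $W\ge W_0$, $U\ge u_0$, and admissible windows with $\ell=2$ in both systems,*

$$
\overline I_0-\overline I_U\ge\frac{3d}W\arctan\frac U4.\tag{21}
$$

*If also $U\ge4$, then*

$$
\overline\xi_U-\overline\xi_0\ge\frac d{2W}.\tag{22}
$$

*Both inequalities hold for every limit point as $V\to\infty$ at fixed $U$ and $W$.*

*Proof.* Equations (11), (14) and (15) give $W(\overline I_0-\overline I_U)\ge4d\arctan(U/4)-o(1)$, which proves (21). Jensen's inequality gives $\overline\xi_U\ge1/\overline I_U\ge2-\overline I_U$. Hence

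$$
W(\overline\xi_U-\overline\xi_0)\ge2\pi d\,\big[R(U)-\sqrt2\big]-o(1).
$$

For $U\ge4$ we have $R\ge\frac32$, and $2\pi(\frac32-\sqrt2)>\frac12$. ∎

The proof also explains the limiting factor $1+\sqrt2$. For free electrons, a level at the Fermi energy hybridizes with a neighbor of nearly equal site energy. At large $U$ this channel remains, and a second one opens with neighbors whose energy differs by $U$. The second channel is the singlet resonance of Refs. [10,11], with matrix element $\sqrt2\,t$. By Eq. (7), the density of addition levels is $2/W$ with or without repulsion, so the gain does not come from an increase of that density.

At quarter filling the second channel closes at $U=W/2$, where the upper Hubbard band leaves the Fermi level. For $W=7t$ this is close to the optimum $U\approx4t$ reported in Ref. [9]. The agreement is only suggestive, because we have not estimated $W_0$ and do not claim that the theorems reach such moderate disorder.

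Two further limitations should be stated. First, on large lattices we control the density added per electron in the sense of Eq. (3), and the statement about $\overline\xi$, unlike that about $\overline I$, needs $R(U)>\sqrt2$. By (11), this holds for $U\ge3.1t$. Second, the bound (14) is one-sided. It is attained at $U=0$, and Theorem 1 suggests that it is sharp in general. A matching lower bound would exclude a metal at strong disorder, and we have not proved one.

In conclusion, the delocalizing effect observed in Ref. [9] on clusters of up to 48 sites holds, at strong disorder, for lattices of every size and dimension. At quarter filling it covers repulsions from any fixed positive multiple of $t$ up to any fixed fraction of $W$ below one half. For $t\ll U$ in this range, the repulsion multiplies the leading spreading $1-\overline I$ of the added electron by at least $1+\sqrt2$. Whether it can produce a metal at weaker disorder remains open.
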